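\documentclass{article}
\usepackage{amsmath,amssymb,theorem}

\newcommand{\K}{\mathbb{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Lb}{\overline{L}}
\newcommand{\ratif}{\K(z)^G}
\newcommand{\hgt}{\operatorname{ht}}
\newenvironment{proof}{\textsc{proof:}}{\ensuremath{\Box}\medskip}
\theoremheaderfont{\scshape}
\theorembodyfont{\slshape}
\newtheorem{exy}{Example}[section]
\newtheorem{propy}[exy]{Proposition}
\newtheorem{coly}[exy]{Corollary}
\newtheorem{theoy}[exy]{Theorem}
\newtheorem{lemy}[exy]{Lemma}
\newtheorem{defy}[exy]{Definition}

\title{Rational Invariants of a Group Action:\\ the Optimal Degree Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let an algebraic group act on the affine space by birational maps of degree at
most $m$, with generic orbits of dimension $s$ and degree $d$. We show that in
characteristic zero the field of rational invariants is generated in degree at
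most $(s+1)md-m+1$, and that this is the best possible bound for every $s$, $d$
and $m$. For linear actions the bound is $(s+1)d$ and holds in any
characteristic; it extends Noether's bound for invariant fields from finite
groups to all affine algebraic groups. Generators within the bound are obtained
from any linear cross-section, and every rational invariant is rewritten in
terms of them by a substitution followed by univariate division.
\end{abstract}

{\bf Key words:} rational invariants, algebraic group actions, degree bounds,
cross-section, Chow form, Kronecker representation.

\section{Introduction}

We determine the degree needed, in the worst case, to generate the field of
rational invariants of a group action on an affine space, and we give a
construction that stays within this degree.

Our starting point is the main theorem of Hubert and Kogan
\cite[Theorems 2.15 and 3.6]{hk}. They intersect the generic orbit with a
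cross-section and prove that the coefficients of a reduced Gr\"obner basis of
the intersection generate the invariant field, with an algorithm for rewriting
any invariant. Their work follows that of Rosenlicht \cite{rosenlicht} and of
M\"uller-Quade and Beth \cite{mb}, and was extended to actions on irreducible
varieties by Kemper \cite{kemper}. These theorems do not control the degrees of
the generators. The recent algorithm of Demin and Pogudin \cite{dp} simplifies
such generators by raising a degree threshold until the whole field is reached.

Sharp degree bounds are available for finite linear groups. Fleischmann, Kemper
and Woodcock \cite{fkw} proved that the invariant field is generated in degree
at most the order of the group, in any characteristic. Finer bounds for finite
groups, which depend on the representation and are not superseded here, appear
in \cite{bd,bcgms}. In positive dimension, Derksen's bound \cite{derksen}
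concerns the ring of invariants of a linearly reductive group, and is quadratic
in the degree needed to define the null cone. For arbitrary linear groups,
Kadish \cite{kadish} bounds the complexity of constructible functions that
separate orbits. We know of no earlier sharp bound for the invariant field that
covers groups of positive dimension.

Let the group act by maps of degree at most $m$, and let $s$ and $d$ be the
dimension and the degree of the generic orbit. We prove that, in characteristic
zero, the invariant field is generated in degree at most
\begin{equation}\label{bound}
(s+1)\,m\,d-m+1,
\end{equation}
and that for every triple $(s,d,m)$ some action requires this degree. The group
need not be reductive or connected, the action need not be generically free, and
the dimension $n$ of the space does not enter the bound. The generators have a
common denominator, $n-s+1$ of them suffice, and the rewriting property of
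\cite{hk} is retained, now with a bound on the degree of its output.

In positive characteristic \eqref{bound} remains valid for all actions with
$m=1$ and for all separable actions. It is optimal whenever the characteristic
does not divide $d$. For inseparable actions with $m\ge2$ we prove only the
bound $(s+1)md$, and we do not know whether $m-1$ can be subtracted there.

Section~\ref{graph} introduces the Chow form of the generic orbit and bounds its
degree. Section~\ref{cross} derives the generators and the rewriting algorithm
from a linear cross-section, and adds results on polynomial generators and on
the separation of orbits. Section~\ref{optimal} proves optimality.
Section~\ref{examples} compares our generators with those from a Gr\"obner basis
on one further example.

\section{Graph of a group action and its Chow form}\label{graph}

The field $\K$ is algebraically closed, of any characteristic. We write
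$z=(z_1,\dots,z_n)$, $L=\K(z)$, and $\Lb$ for an algebraic closure of $L$.
Topological terms refer to the Zariski topology.

\subsection{Rational action and its degree}

Let $\G\subset\K^l$ be an affine algebraic group, with neutral element $e$,
identity component $\G^\circ$ and coordinate ring $\K[\G]$.

\begin{defy}
A \emph{rational action of degree at most $m$} is given by elements
$f_0,\dots,f_n$ of $\K[\G][z]$, of degree at most $m$ in $z$, such that
$f_0(\lambda,z)\ne0$ for every $\lambda\in\G$ and such that
\[ g(\lambda,z)=\bigl(f_1(\lambda,z),\dots,f_n(\lambda,z)\bigr)/f_0(\lambda,z) \]
defines a homomorphism from $\G$ to the group of birational transformations of
$\K^n$. The action is \emph{polynomial} if $f_0=1$.
\end{defy}

This covers the setting of \cite{hk}. Linear, affine and projective actions have
$m=1$. Each $\mu\in\G$ induces the automorphism
$\sigma_\mu\colon r(z)\mapsto r(g(\mu,z))$ of $L$. We extend it to $\Lb$ and let
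it act on coordinates of points and on coefficients of polynomials. The field of
\emph{rational invariants} $\ratif$ consists of the elements of $L$ fixed by all
the $\sigma_\mu$.

The \emph{degree} of a fraction $p/q$ in lowest terms is $\max(\deg p,\deg q)$.
We denote by $\beta$ the least integer such that the invariants of degree at
most $\beta$ generate $\ratif$.

\subsection{Generic orbit and Chow form}

Let $\Omega=\{g(\lambda,z)\mid\lambda\in\G\}\subset L^n$. The ideal
$O^e\subset L[Z]$ of the polynomials in $Z=(Z_1,\dots,Z_n)$ that vanish on
$\Omega$ is the extended ideal of the graph of the action used in \cite{hk}. We
call the closure $X$ of $\Omega$ in $\Lb^n$ the \emph{generic orbit}. The points
of $\Omega$ have coordinates in $L$, so $O^e$ generates the ideal of $X$ in
$\Lb[Z]$. The identity
\begin{equation}\label{translate}
\sigma_\mu(g(\lambda,z))=g(\lambda\mu,z)
\end{equation}
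shows that $\sigma_\mu$ preserves $\Omega$, $O^e$ and $X$. It also shows that
$X$ is the union of the finitely many varieties $\sigma_\mu(X^\circ)$, where
$X^\circ$ is the generic orbit of $\G^\circ$, which is irreducible. Hence $X$ is
equidimensional. Throughout the paper $s$ is its dimension and $d$ its degree.
They are the dimension and degree of the orbit closure of a general point of
$\K^n$.

\begin{defy}
The action is \emph{separable} if the differential at $e$ of the map
$\lambda\mapsto g(\lambda,z)$ has rank $s$ over $L$.
\end{defy}

In characteristic zero every action is separable. Indeed, the differential has
rank $s$ at some $\mu\in\G^\circ$ by generic smoothness, and \eqref{translate}
shows that the ranks at $e$ and at $\mu$ agree.

We recall the classical properties of Chow forms \cite[Chapter X]{hp}. Let $u$
be a matrix of indeterminates with rows $u_0,\dots,u_s$ of length $n$, and let
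$W=(W_0,\dots,W_s)$. If $Y$ is an equidimensional variety of dimension $s$ and
degree $d$ in the affine $n$-space over an algebraically closed field, then the
closure of $\{(u,W)\mid W=uy \text{ for some } y\in Y\}$ is a hypersurface. Its
squarefree equation is the \emph{Chow form} of $Y$. This form is homogeneous of
degree $d$ in each group of variables $(u_i,W_i)$ and has total degree $d$ in
$W$. It determines $Y$, and its irreducible factors are the Chow forms of the
components of $Y$.

A polynomial $A(u,W)$ is a multiple of the Chow form of $X$ if and only if
$A(u,uy)=0$ for all $y\in\Omega$. These are linear conditions over $L$, so the
form can be taken with coefficients in $L$. We scale it so that its coefficients
are relatively prime elements of $\K[z]$, and denote the result by $R(z;u,W)$.
It is unique up to a factor in $\K^*$. Since $\sigma_\mu R$ is proportional to
$R$ over $L$, the ratios of the coefficients of $R$ are invariants.

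The next two examples are followed through the text.

\begin{exy}\label{scaling} \textsc{scaling.}
The multiplicative group acts on $\K^2$ by $z\mapsto\lambda z$. Here $s=d=m=1$
and $R=(u_1\cdot z)W_0-(u_0\cdot z)W_1$.
\end{exy}

\begin{exy}\label{shear} \textsc{shear.}
The additive group acts on $\K^4$ by $z\mapsto z+\lambda\nu$, where
$\nu=(0,0,z_1,z_2)$. Again $s=d=m=1$, but now
\[ R=(u_1\cdot\nu)(W_0-u_0\cdot z)-(u_0\cdot\nu)(W_1-u_1\cdot z) \]
has degree $2$ in $z$.
\end{exy}

\subsection{Degree of the Chow form}

Let $F$ be a field and $S$ a subspace of a coordinate vector space over $F(z)$.
Scale the Pl\"ucker coordinates of $S$ so that they are relatively prime
elements of $F[z]$. The largest of their degrees is the \emph{height}
$\hgt(S)$. We need two elementary facts.
\begin{itemize}
\item[(H1)] The annihilator $S^\perp$ in the dual space has the same height as
$S$. Indeed, it has the same Pl\"ucker coordinates up to order and signs.
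\item[(H2)] If $S$ has a basis of polynomial vectors of degrees $k_1,\dots,k_r$,
then $\hgt(S)\le k_1+\dots+k_r$. Indeed, this sum bounds the degrees of the
maximal minors.
\end{itemize}

\begin{theoy}\label{chow}
For any rational action of degree at most $m$ we have $\deg_zR\le(s+1)md$. If
the action is separable, then $\deg_zR\le(s+1)md-m+1$.
\end{theoy}

\begin{proof}
Put $N=\deg_zR$, $F=\K(u)$ and $E=F(z)$. For $k\ge d$ let $V_k$ be the space of
polynomials of degree at most $k$ in $E[W]$, with its monomial basis. Let
$S\subset V_k$ be the subspace of multiples of $R$. The dimensions of $S$ and
$S^\perp$ are
\[ r=\binom{k-d+s+1}{s+1},\qquad
\rho=\binom{k+s+1}{s+1}-r=\frac{d\,k^s}{s!}+O(k^{s-1}). \]
We compute the height of $S$ exactly and then estimate that of $S^\perp$.

\emph{Step 1: $\hgt(S)=rN$.} No irreducible $\pi\in F[z]$ divides $R$. Otherwise,
by Gauss's lemma, $R$ would have an irreducible factor in $\K[u,z]$. This factor
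would lie in $\K[z]$, because every irreducible factor of $R$ in $\Lb[u,W]$
involves $W$, and that contradicts the scaling of $R$.

The products $RW^\gamma$, $|\gamma|\le k-d$, form a basis of $S$. Their matrix
of coefficients has entries in $F[z]$ of degree at most $N$. Multiplication by a
nonzero polynomial over a domain is injective. Applying this to $R$ modulo
$\pi$, we see that no irreducible $\pi$ divides all the maximal minors. Applying
it to the part of $R$ of degree $N$ in $z$, we see that some maximal minor has
degree exactly $rN$.

\emph{Step 2: evaluations.} For $A\in V_k$ set
\[ \widetilde A(\lambda)=f_0(\lambda,z)^k\,A\bigl(u\,g(\lambda,z)\bigr)
\in E\otimes_\K\K[\G]. \]
By the definition of $R$, the polynomial $A$ lies in $S$ if and only if
$\widetilde A(\lambda)=0$ for all $\lambda\in\G$, that is, if and only if
$\widetilde A=0$. So the linear forms $A\mapsto\widetilde A(\lambda)$ span
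$S^\perp$. When $A$ is a monomial, $\widetilde A$ is a product of $k$ factors
taken from the list
\begin{equation}\label{factors}
f_0,\quad u_0\cdot f,\quad\dots,\quad u_s\cdot f,
\qquad\text{where } f=(f_1,\dots,f_n).
\end{equation}
These linear forms are therefore polynomial vectors of degree at most $km$. By
Step 1, (H1) and (H2) we get $rN\le km\rho$. Dividing by $k^{s+1}/(s+1)!$ and
letting $k\to\infty$ gives $N\le(s+1)md$.

\emph{Step 3: expansion at the neutral element.} Assume that the action is
separable. The group is smooth at $e$. Keeping $s$ suitable local coordinates
and setting the others to zero, we obtain a point $\lambda(\tau)$ of $\G$ with
coordinates in $\K[[\tau_1,\dots,\tau_s]]$ such that $\lambda(0)=e$ and the
Jacobian matrix of $g(\lambda(\tau),z)$ at $\tau=0$ has rank $s$. For
$\alpha\in\mathbb{N}^s$ with $|\alpha|\le k$, let $\phi_\alpha(A)$ be the
coefficient of $\tau^\alpha$ in $\widetilde A(\lambda(\tau))$. The linear forms
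$\phi_\alpha$ belong to $S^\perp$.

They are linearly independent. Since the entries of $u$ are indeterminates, the
series $w_i=u_i\cdot g(\lambda(\tau),z)$, $1\le i\le s$, have an invertible
Jacobian matrix at $0$. The monomials of degree at most $k$ in the $w_i-w_i(0)$
thus form a basis of $E[[\tau]]/(\tau)^{k+1}$. As $f_0(\lambda(\tau),z)$ is a
unit, the map $A\mapsto\widetilde A(\lambda(\tau))$ sends $V_k$ onto this
quotient.

Let $h=f_0(e,z)$. Since $g(e,z)=z$, the constant terms in $\tau$ of the factors
\eqref{factors} are $h$ and $h\,(u_i\cdot z)$. The value of $\phi_\alpha$ on a
monomial is a sum of products of $k$ coefficients of these series, and in each
product at least $k-|\alpha|$ of them are constant terms. Consequently
$h^{|\alpha|-k}\phi_\alpha$ is a polynomial vector of degree at most
\[ (k-|\alpha|)+m|\alpha|=km-(m-1)(k-|\alpha|). \]
Complete these vectors to a basis of $S^\perp$ with linear forms from Step 2.
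Since $\sum_{|\alpha|\le k}(k-|\alpha|)=\binom{k+s}{s+1}$, we obtain
\[ rN\le km\rho-(m-1)\binom{k+s}{s+1}. \]
The same passage to the limit gives $N\le(s+1)md-(m-1)$.
\end{proof}

The use of the Chow form of the generic orbit as a source of invariants is due
to Rosenlicht \cite{rosenlicht}. P\"uttmann \cite{puettmann} made it explicit
for free actions of the additive group. The number $\deg_zR$ is the height of
$X$ over the function field $L$, and the first inequality of
Theorem~\ref{chow} is in substance a function field case of Zhang's inequality
between the height of a variety and its essential minimum \cite{zhang}: the
points of $\Omega$ are dense in $X$ and have height at most $m$. Steps 1 and 2
are an elementary form of the comparison with Hilbert functions behind that
inequality. Step 3 uses the neutral element to gain the term $m-1$, which the
optimal bound requires.

\section{Cross-section and rational invariants}\label{cross}

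We now transfer the bound to a zero-dimensional ideal. In place of a Gr\"obner
basis we describe this ideal by its Kronecker representation, whose coefficients
are no larger than those of $R$.

\subsection{Linear cross-section}

For $\bar u_1,\dots,\bar u_s\in\K^n$ and $a\in\K^s$, let $P$ be the ideal
generated by the $\bar u_i\cdot Z-a_i$, let $\mathcal P$ be its variety, and put
$I^e=O^e+P\subset L[Z]$.

\begin{defy}\label{section}
The variety $\mathcal P$ is a \emph{linear cross-section of degree $\delta$} if
\begin{enumerate}
\item $\dim_LL[Z]/I^e=\delta$, and $I^e$ has $\delta$ distinct zeros
$\xi^{(1)},\dots,\xi^{(\delta)}$ in $\Lb^n$;
\item for at least one of these zeros $\xi$ there is $\mu\in\G(\Lb)$ with
$f_0(\mu,\xi)\ne0$ and $g(\mu,\xi)=z$.
\end{enumerate}
\end{defy}

The zeros $\xi^{(i)}$ are the replacement invariants of \cite{hk}. The second
condition asks that $\mathcal P$ meet the orbit itself and not only its
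boundary. In Example~\ref{scaling} it excludes the line $Z_1=0$, for which
$I^e=(Z_1,Z_2)$.

\begin{propy}\label{exist}
For $(\bar u_1,\dots,\bar u_s,a)$ in a dense open subset of $\K^{s(n+1)}$, the
variety $\mathcal P$ is a linear cross-section of degree $d$.
\end{propy}

\begin{proof}
The points $\xi\in X$ for which some $\mu$ satisfies the second condition form a
constructible set. This set contains each $g(\lambda,z)\in\Omega$, with
$\mu=\lambda^{-1}$. Its complement in $X$ therefore lies in a closed set of
dimension less than $s$. By Bertini's theorem a general linear space of
codimension $s$ over $\Lb$ avoids this closed set and meets $X$ transversally in
$d$ points. Since $O^e$ generates the ideal of $X$, both conditions hold wherever
a certain nonzero polynomial in $(\bar u,a)$, with coefficients in $\Lb$, does
not vanish. Expand this polynomial in a $\K$-basis of $\Lb$. Any nonzero
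component defines the required open set.
\end{proof}

To a linear cross-section we associate the polynomial
\[ C(u_0,T)=\prod_{i=1}^{\delta}\bigl(T-u_0\cdot\xi^{(i)}\bigr). \]
It is the characteristic polynomial of the multiplication by $u_0\cdot Z$ on
$L[Z]/I^e$, so its coefficients are in $L$ and can be computed from any
Gr\"obner basis of $I^e$. They are invariants, because each $\sigma_\mu$
preserves $I^e$ and so permutes its zeros.

\begin{propy}\label{denominator}
Let $c\in\K[z]$ be the least common denominator of the coefficients of $C$. Then
$cC$ has degree at most $\deg_zR$ in $z$. If $\delta=d$, the coefficients of $C$
are ratios of $\K$-linear combinations of the coefficients of $R$.
\end{propy}

\begin{proof}
We perturb the cross-section, as in \cite{canny}. Let $\bar u$ be the matrix
with rows $\bar u_1,\dots,\bar u_s$. As $R\neq0$, we can choose $u'$ and $a'$
over $\K$ so that
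\[ R\bigl(z;\,(u_0,\bar u+\varepsilon u'),\,(T,a+\varepsilon a')\bigr)
=\varepsilon^jR_1(\varepsilon,u_0,T),
\qquad R_0:=R_1(0,u_0,T)\neq0, \]
for some $j\ge0$ and some polynomial $R_1$. The coefficients of $R_0$ are
$\K$-linear combinations of those of $R$.

Let $\xi$ be a zero of $I^e$. The $s$ equations
$(\bar u+\varepsilon u')y=a+\varepsilon a'$ define a subvariety of $\Lb\times X$
whose components have dimension at least one. Take a component through
$(0,\xi)$. On it $\varepsilon$ is not identically zero, because
$X\cap\mathcal P$ is finite. By the definition of $R$, the product
$\varepsilon^jR_1(\varepsilon,u_0,u_0\cdot y)$ vanishes on this component, hence
so does its second factor. Thus $R_0(u_0,u_0\cdot\xi)=0$.

It follows that $C$ divides $R_0$ in $\Lb[u_0,T]$, and so in $L[u_0,T]$. The
polynomial $cC$ is primitive over $\K[z]$. By Gauss's lemma it divides $R_0$ in
$\K[z,u_0,T]$, which proves the degree bound. If $\delta=d$, then $C$ and $R_0$
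are both homogeneous of degree $d$ in $(u_0,T)$, so $C$ is $R_0$ divided by its
coefficient of $T^d$.
\end{proof}

\subsection{Generation and rewriting}

Choose $\bar u_0\in\K^n$ such that the $\theta_i=\bar u_0\cdot\xi^{(i)}$ are
distinct, and set
\[ \chi(T)=C(\bar u_0,T),\qquad
v_j(T)=-\frac{\partial C}{\partial u_{0j}}(\bar u_0,T),\quad 1\le j\le n. \]
The polynomial $\chi$ is monic of degree $\delta$ and the $v_j$ have degree less
than $\delta$. Differentiating the product that defines $C$ gives
\begin{equation}\label{kronecker}
\chi'(\theta_i)\ne0,\qquad v_j(\theta_i)=\chi'(\theta_i)\,\xi^{(i)}_j .
\end{equation}
This is the classical Kronecker representation \cite{gls}. For systems with
parameters, Schost \cite{schost} bounds the degrees of its coefficients by the
B\'ezout number of the system. Here the bound depends only on $s$, $d$ and $m$.

For a polynomial $p$ of degree at most $D$ we write
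$p^h(Z_0,Z)=Z_0^D\,p(Z/Z_0)$. The following lemma adapts arguments of \cite{hk}.

\begin{lemy}\label{constant}
Let $p/q$ be an invariant of degree $D$, in lowest terms. Then
$q(z)p(Z)-p(z)q(Z)$ vanishes on $X$. If $\xi$ satisfies the second condition of
Definition~\ref{section}, then $q(\xi)\ne0$.
\end{lemy}

\begin{proof}
Invariance gives $q\,p^h(f_0,f)=p\,q^h(f_0,f)$ in $\K[\G][z]$. The first claim
follows on $\Omega$, hence on $X$. Expand this identity in a $\K$-basis of
$\K[\G]$. As $p$ and $q$ are relatively prime, we get $q^h(f_0,f)=\psi\,q$ for
some $\psi\in\K[\G][z]$. Evaluation at $(\mu,\xi)$ yields
$\psi(\mu,\xi)\,q(\xi)=f_0(\mu,\xi)^Dq(z)\neq0$.
\end{proof}

\begin{theoy}\label{main}
Consider a rational action of degree at most $m$ whose generic orbit has
dimension $s$ and degree $d$. Put $B=(s+1)md-m+1$ if the action is separable,
and $B=(s+1)md$ otherwise. Take any linear cross-section, of degree $\delta$,
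and let $r=(r_1,\dots,r_\kappa)$ list the coefficients of
$1,T,\dots,T^{\delta-1}$ in $\chi,v_1,\dots,v_n$.
\begin{enumerate}
\item We have $r_i=p_i/c$, where $c,p_1,\dots,p_\kappa\in\K[z]$ have degree at
most $B$.
\item We have $\ratif=\K(r_1,\dots,r_\kappa)$. In particular $\beta\le B$.
\item An invariant $p/q$ of degree $D\ge1$, in lowest terms, is rewritten as
follows. Replace each $r_i$ by an indeterminate $y_i$ in $\chi$ and $v$ to get
$\chi_y$ and $v_y$. Let $\sum_k\Phi_k(y)T^k$ and $\sum_k\Psi_k(y)T^k$ be the
remainders of $p^h(\chi_y',v_y)$ and $q^h(\chi_y',v_y)$ on division by $\chi_y$.
Then $\Psi_k(r)\ne0$ for some $k$, and for each such $k$
\[ \frac{p(z)}{q(z)}=\frac{\Phi_k(r)}{\Psi_k(r)},\qquad
\deg\Phi_k,\ \deg\Psi_k\le D\delta . \]
\end{enumerate}
\end{theoy}

\begin{proof}
The $r_i$ are $\K$-linear combinations of coefficients of $C$. So they are
invariants, and the first statement follows from Proposition~\ref{denominator}
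and Theorem~\ref{chow}. The second statement follows from the first and the
third.

Since $\chi_y$ is monic, the division commutes with the substitution
$y\mapsto r$. Let $\Phi,\Psi\in L[T]$ be the two remainders after this
substitution. By \eqref{kronecker},
\[ \Phi(\theta_i)=\chi'(\theta_i)^Dp(\xi^{(i)}),\qquad
\Psi(\theta_i)=\chi'(\theta_i)^Dq(\xi^{(i)}). \]
By Lemma~\ref{constant}, $\Psi\neq0$ and $q(z)\Phi-p(z)\Psi$ vanishes at the
$\delta$ distinct points $\theta_i$. Its degree is less than $\delta$, so it is
zero. Comparing coefficients gives the formula.

Before division the two polynomials have degree at most $D$ in $y$ and at most
$D(\delta-1)$ in $T$. The division takes at most $(D-1)(\delta-1)$ steps, and
each raises the degree in $y$ by at most one. Finally
$D+(D-1)(\delta-1)\le D\delta$.
\end{proof}

When $m=1$ the two values of $B$ coincide. Thus $\beta\le(s+1)d$ for every
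linear, affine or projective action, in any characteristic.

\begin{coly}\label{few}
The field $\ratif$ is generated by at most $n-s+1$ fractions with a common
denominator, whose numerators and denominator have degree at most $B$. It is also
generated by the ratios of the coefficients of $R$.
\end{coly}

\begin{proof}
Take a cross-section of degree $d$, by Proposition~\ref{exist}. The second claim
follows from Proposition~\ref{denominator} and Theorem~\ref{main}. By
Lemma~\ref{constant} there is a point $\xi$ of $\mathcal P$ such that every
invariant equals its own value at $\xi$. So $\ratif\subset\K(\xi)$ has
transcendence degree at most $n-s$. As $\K$ is perfect, a separating
transcendence basis can be extracted from $r_1,\dots,r_\kappa$. As $\K$ is
infinite, some $\K$-linear combination of the remaining $r_i$ is a primitive
element \cite[Chapter II, \S\S 9 and 13]{zs}.
\end{proof}

The degree $d$ can be estimated from the input. If the $f_i$ have degree at most
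$M\geq1$ in $\lambda$, then $d\le M^s\deg\G$, a standard consequence of
B\'ezout's inequality (compare \cite{derksen,kadish}). Indeed, the preimage of a
general $\mathcal P$ under $\lambda\mapsto g(\lambda,z)$ has at least $d$
components, and it is open in a subvariety of $\G$ cut out by $s$ equations of
degree at most $M$.

\begin{exy} \textsc{scaling.}
In Example~\ref{scaling} take $P=(Z_1-1)$. Then $\delta=1$ and
$v=\xi=(1,z_2/z_1)$. The generator $z_2/z_1$ has degree $1$, while $B=2$.
\end{exy}

\begin{exy} \textsc{shear.}
In Example~\ref{shear} take $P=(Z_3)$. Then $\delta=1$, $c=z_1$ and
\[ v=\xi=\frac1{z_1}\bigl(z_1^2,\ z_1z_2,\ 0,\ z_1z_4-z_2z_3\bigr). \]
The numerators have degree $2=B$. Rewriting amounts to substituting $\xi$
for~$z$.
\end{exy}

\subsection{Polynomial actions}

For polynomial actions we can say when no denominator is needed, and on which
set the coefficients of $R$ separate orbits.

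\begin{theoy}\label{polynomial}
Assume that the action is polynomial and that $\G^\circ$ has no nontrivial
character. Then the coefficients of $R$ are invariant polynomials of degree at
most $B$, and they generate $\ratif$.
\end{theoy}

\begin{proof}
By Theorem~\ref{chow} and Corollary~\ref{few}, only invariance has to be shown.
Let $R^\circ$ be the Chow form of $X^\circ$, scaled as $R$ was. Each $\sigma_\mu$
is an automorphism of $\K[z]$, so $\sigma_\mu R^\circ$ is a Chow form of
$\sigma_\mu(X^\circ)$ with relatively prime coefficients. For $\mu\in\G^\circ$ it
follows that $\sigma_\mu R^\circ=\omega(\mu)R^\circ$ with $\omega(\mu)\in\K^*$.
The map $\omega$ is a character, hence trivial. So the coefficients of $R^\circ$
are $\G^\circ$-invariant.

Suppose that $\mu\in\G$ and $\sigma_\mu(X^\circ)=X^\circ$. Then
$g(\mu,z)\in X^\circ$. By Lemma~\ref{constant} applied to $\G^\circ$, the
automorphism $\sigma_\mu$ fixes every $\G^\circ$-invariant, and so it fixes
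$R^\circ$. The distinct polynomials $\sigma_\mu R^\circ$, $\mu\in\G$, are
therefore in bijection with the components of $X$. Their product is fixed by all
the $\sigma_\mu$, and by Gauss's lemma it equals $R$ up to a factor in $\K^*$.
\end{proof}

The theorem applies to finite, unipotent and semisimple groups. For a finite
linear group we have $s=0$ and $B=d\le|\G|$, which is the bound of \cite{fkw}.

\begin{theoy}\label{separate}
For a polynomial action, let $\mathcal U$ be the set of points of $\K^n$ whose
orbit closure has dimension $s$ and degree $d$. For every $\bar z\in\mathcal U$,
the polynomial $R(\bar z;u,W)$ is nonzero and is the Chow form of the orbit
closure of $\bar z$. Two points of $\mathcal U$ lie in the same orbit if and only
if the coefficients of $R$ take proportional values at them.
\end{theoy}

\begin{proof}
Let $\mathbb P$ be the projective space of forms of degree $(s+1)d$ in $(u,W)$.
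Let $\Gamma\subset\K^n\times\mathbb P$ be the closure of the graph of the
rational map $\bar z\mapsto[R(\bar z;u,W)]$. The condition that
$A(u,u\,g(\lambda,\bar z))=0$ for all $\lambda\in\G$ is closed in
$(\bar z,[A])$, so it holds on $\Gamma$. If $\bar z\in\mathcal U$ and
$(\bar z,[A])\in\Gamma$, then $A$ is a multiple of the Chow form of the orbit
closure of $\bar z$. The two forms have the same degree, so they are
proportional.

The fibre of $\Gamma$ over $\bar z$ is thus a single point. By Zariski's main
theorem, a rational map from a normal variety to a projective space is regular at
any point over which its graph has a finite fibre
\cite[Theorem V.5.2]{hartshorne}. Hence some coefficient of $R$ divides all the
others in the local ring at $\bar z$. The coefficients are relatively prime, so
this one does not vanish at $\bar z$. The last claim holds because a Chow form
determines its variety, and two orbits with the same closure coincide.
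\end{proof}

\section{Optimality of the bound}\label{optimal}

The degree $B$ is forced by the invariant field itself, whatever construction is
used to generate it.

\begin{theoy}\label{sharp}
Let $s\ge0$, $d\ge1$ and $m\ge1$, with $d\neq0$ in $\K$. There is a separable
polynomial action on $\K^{s+3}$ of degree at most $m$, linear if $m=1$, whose
generic orbit has dimension $s$ and degree $d$ and for which
\[ \beta=(s+1)md-m+1 . \]
\end{theoy}

\begin{proof}
Write the coordinates as $a=(a_0,a_1)$ and $b=(b_0,\dots,b_s)$, and identify $b$
with the polynomial $\sum b_ix^i$. Let $\G$ consist of the pairs $(\zeta,t)$,
where $\zeta^d=1$ and $t\in\K[x]$ has degree less than $s$, with product
$(\zeta,t)(\zeta',t')=(\zeta\zeta',t+\zeta t')$. Let $\G$ fix $a$ and act on $b$
by
\[ b-a_1^mx^s\ \longmapsto\ \zeta\,(b-a_1^mx^s)+(a_1^m-a_0^mx)\,t . \]
Evaluation at $x=a_1^m/a_0^m$ shows that $(\zeta,t)$ multiplies
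\[ \Delta=\sum_{i=0}^sb_i\,a_1^{mi}a_0^{m(s-i)}-a_1^{m(s+1)} \]
by $\zeta$. We have $L=\K(a,\Delta,b_1,\dots,b_s)$, and $(1,t)$ translates
$(b_1,\dots,b_s)$ by a linear function of $t$ that is invertible over $\K(a)$.
So the action is separable, the generic orbit is a union of $d$ parallel affine
spaces of dimension $s$, and $\ratif=\K(a,\Delta^d)$.

Every generating set contains an invariant outside $\K(a)$. Write it as $p/q$
with $p=\Phi(a,\Delta^d)$ and $q=\Psi(a,\Delta^d)$, where $\Phi$ and $\Psi$ are
relatively prime in $\K[a,y]$. We check that $p/q$ is in lowest terms. The ideal
$(\Phi,\Psi)$ contains a nonzero element of $\K[a]$, so a common irreducible
factor $\pi$ of $p$ and $q$ lies in $\K[a]$. The coefficients of $b_0$ and $b_s$
in $\Delta$ are relatively prime, so $\Delta$ still involves $b$ modulo $\pi$.
Then $\pi$ divides all the coefficients of $\Phi$ and $\Psi$ with respect to $y$,
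a contradiction.

One of $p$ and $q$, say $p$, involves $b$. Let $\Delta_0=-a_1^{m(s+1)}$ be the
value of $\Delta$ at $b=0$. The polynomial
\[ p(a,b)-p(a,0)=\Phi(a,\Delta^d)-\Phi(a,\Delta_0^d) \]
is nonzero, has degree at most $\deg p$, and is divisible by
$\Delta^d-\Delta_0^d$. The part of $\Delta^d-\Delta_0^d$ that is linear in $b$ is
$d\,\Delta_0^{d-1}(\Delta-\Delta_0)$, which is nonzero of degree
\[ m(s+1)(d-1)+ms+1=(s+1)md-m+1 . \]
This is a lower bound for $\deg p$, hence for $\beta$. Theorem~\ref{main} gives
the matching upper bound.
\end{proof}

The groups in this proof are disconnected when $d>1$. Restricting to connected
groups can improve the bound for linear actions by at most a factor $(s+1)/s$.

\begin{propy}
For all $s,d\ge1$, in any characteristic, some linear action of a connected
group has a generic orbit of dimension $s$ and degree $d$ and satisfies
$\beta\ge sd$.
\end{propy}

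\begin{proof}
Take coordinates $a=(a_0,a_1)$, $b=(b_0,\dots,b_{s-1})$ and $w$. Let
$(\zeta,t)$, with $\zeta\in\K^*$ and $\deg t<s-1$, fix $a$ and act by
$b\mapsto\zeta b+(a_1-a_0x)t$ and $w\mapsto\zeta^dw$. It multiplies the form
$\Delta=\sum b_ia_1^ia_0^{s-1-i}$, of degree $s$, by $\zeta$. As before
$\ratif=\K(a,\Delta^d/w)$. The generic orbit is a level set of $\Delta^d/w$ in
the $(s+1)$-dimensional space where $a$ is fixed, so it has dimension $s$ and
degree $d$.

An invariant outside $\K(a)$ is $\Phi(a,\Delta^d,w)/\Psi(a,\Delta^d,w)$, where
$\Phi$ and $\Psi$ are relatively prime and homogeneous of the same degree
$k\ge1$ in their last two arguments. A common irreducible factor $\pi$ of the
numerator and the denominator divides $\psi\Delta^j$ and $\psi w^j$ for some $j$
and some nonzero $\psi\in\K[a]$, so $\pi\in\K[a]$. Modulo $\pi$ the forms
$\Delta$ and $w$ stay algebraically independent, so $\pi$ would divide both
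$\Phi$ and $\Psi$. The fraction is therefore in lowest terms. At $w=0$ its
numerator or its denominator becomes a nonzero multiple of $\Delta^{dk}$, so its
degree is at least $sd$.
\end{proof}

\section{An additional example}\label{examples}

The coefficients of the Gr\"obner bases used in \cite{hk} need not satisfy the
bound \eqref{bound}. Their degrees can be quadratic in $d$.

\begin{exy} \textsc{cyclic shift.}
Let the cyclic group of order $n\ge3$ permute the coordinates of $\K^n$, with
indices read modulo $n$. Here $s=0$, $d=n$, $m=1$ and $I^e=O^e$. For a
lexicographic order in which $Z_1$ is smallest, the reduced Gr\"obner basis
contains $Z_2-\ell(Z_1)$, where $\ell$ has degree less than $n$ and
$\ell(z_j)=z_{j+1}$ for all $j$. The coefficient of $Z_1^{n-1}$ in $\ell$ is
\[ \sum_{j=1}^n\frac{z_{j+1}}{\prod_{i\ne j}(z_j-z_i)} . \]
Its residue along $z_i=z_j$ is $(z_{j+1}-z_{i+1})/\prod_{k\ne i,j}(z_j-z_k)$,
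which does not vanish on that hyperplane. So its denominator has degree
$n(n-1)/2$.

With $\bar u_0=(1,0,\dots,0)$, Theorem~\ref{main} gives instead
\[ \chi=\prod_{j=1}^n(T-z_j),\qquad
v_{k+1}=\sum_{j=1}^nz_{j+k}\prod_{i\ne j}(T-z_i),\quad 0\le k<n . \]
All the coefficients are invariant polynomials of degree at most $B=n$.
\end{exy}

\end{document}
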